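# The Gromov–Hausdorff distance is polynomial on the line, NP-hard in the plane, and inapproximable in dimension four

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X,Y\subset\mathbb R^d$ be finite and nonempty, and let $n=|X|+|Y|$. A *correspondence* is a relation $R\subseteq X\times Y$ that covers every point of $X$ and of $Y$. The distortion of a relation and the Gromov–Hausdorff distance are
$$\operatorname{dis}R=\max_{(x,y),(x',y')\in R}\bigl||x-x'|-|y-y'|\bigr|,\qquad d_{GH}(X,Y)=\tfrac12\min_R\operatorname{dis}R,$$
where the minimum is over correspondences.

**Previous results.** To my knowledge, the best known results are the following.

* On the line, Majhi, Vitter and Wenk [12] give a $5/4$-approximation by minimizing the Hausdorff distance over isometries, and show that this factor is tight for that method. They ask whether $d_{GH}$ of Euclidean sets can be computed exactly in polynomial time, and state their belief that it is NP-hard already on the line. They also ask whether approximation is NP-hard for Euclidean sets.
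* In the plane, Majhi [11] gives a polynomial-time constant-factor approximation.
* For general metric spaces, approximation within a factor below $3$ is NP-hard (Agarwal et al. [1], Schmiedl [15]). See [6] for recent results on restricted trees.

**New results.**

**Theorem 1.** For finite $X,Y\subset\mathbb R$, the exact value of $d_{GH}(X,Y)$ and an optimal correspondence can be computed with $O(n^{11})$ arithmetic operations and comparisons. On rational input the algorithm runs in polynomial time.

Thus the belief in [12] is false unless P = NP. The line is the only such case, again unless P = NP.

**Theorem 2.** Computing $d_{GH}$ is NP-hard for subsets of $\mathbb Z^2$ with polynomially bounded coordinates.

**Theorem 3.** For subsets of $\mathbb Z^4$ with polynomially bounded coordinates, it is NP-hard to approximate $d_{GH}$

* (a) within any constant factor;
* (b) within a factor $n^c$, for some absolute constant $c>0$.

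Theorem 3 improves the factor $3$ even for general metric spaces. Part (a) relies on the classical hardness of decoding [4]. Part (b) relies on its 2026 strengthening [13, 16]. Both are stated in Section 5.

**Method.** Kerber, Lesnick and Oudot [9] compute the matching distance of persistence modules, which is an optimum of bottleneck values over a continuum. They cut the parameter plane by a line arrangement on whose cells a combinatorial template is constant. One step of our algorithm for $d_{GH}$ can be described in similar terms.

Correspondences have no evident low-dimensional parameter space, and by [12] isometries do not suffice. Section 2 supplies the missing space: some optimal correspondence consists of a translation together with a template of six segments. Section 3 then enumerates the templates and sweeps over the translation. The hardness theorems use other tools, credited where they appear.

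## 2. A normal form on the line

For a pair $p=(x_p,y_p)$ put $u_p=x_p-y_p$ and $v_p=x_p+y_p$. Since $\bigl||a|-|b|\bigr|=\min(|a-b|,|a+b|)$,
$$\operatorname{dis}\{p,q\}=\min(|u_p-u_q|,\,|v_p-v_q|).$$

Choose $x^-<x^+$ and $w,w'$ in $X$, and choose $b,b',c,e,e'$ in $Y$ with $c\ne\max Y$. Let $c'$ be the successor of $c$ in $Y$. Let $a<a'$ be the consecutive points of $X$ with $a\le (x^-+x^+)/2<a'$. Define
$$K_r=(X\times Y)\cap\bigl([a',x^+]\times\{b\}\ \cup\ \{a'\}\times[b,c]\ \cup\ \{w\}\times[e,b]\bigr),$$
$$K_l=(X\times Y)\cap\bigl([x^-,a]\times\{b'\}\ \cup\ \{a\}\times[c',b']\ \cup\ \{w'\}\times[b',e']\bigr).$$
A *core* is such a set $K_r\cup K_l$, or the empty set. There are $O(n^9)$ cores.

**Proposition 4.** Let $\delta=2d_{GH}(X,Y)$. After possibly negating one of the sets and exchanging them, there is an optimal correspondence $K\cup O$ in which $K$ is a core and the $u$-values of $O$ lie in an interval of length $\delta$.

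If $\delta=0$, the sets are congruent and we take $K=\emptyset$. Otherwise we scale so that $\delta=2$.

Call two pairs *$u$-close* if their $u$-values differ by at most $2$, and *$u$-far* otherwise. Define the same terms for $v$. In a relation of distortion at most $2$,
$$u_p-u_q>2\quad\Longrightarrow\quad |v_p-v_q|\le2,\quad x_p>x_q,\quad y_p<y_q. \tag{1}$$

Call sets $A,B$ *aligned* if the pairs of $A\times B$ with $u$ in some interval $[s-1,s+1]$ form a correspondence. A *gap* of a set consists of two consecutive points at distance more than $2$.

### 2.1 Sets with at most one gap

**Lemma 5.** Let $R$ be a correspondence between $A$ and $B$ with $\operatorname{dis}R\le2$. Then $A$ and $B$ are aligned in each of these cases:

1. Neither set has a gap.
2. $B$ has no gap, $A$ has exactly one, and $R$ contains pairs $(\min A,y)$ and $(\max A,y')$ with $y<y'$.

Hence, if the two sets have at most one gap in total, $A$ is aligned with $B$ or with $-B$.

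*Proof.* Let $x^-,x^+$ and $y^-,y^+$ be the extreme points of $A$ and $B$. The diameters differ by at most $2$, so the two intervals $I^\pm=[x^\pm-y^\pm-1,\ x^\pm-y^\pm+1]$ meet. In case 1, any common point $s$ aligns the sets.

In case 2, let $(a,a')$ be the gap. All partners of a point of $B$ lie on one side of it, so each point of $B$ is *left* or *right*. As $y$ is left and $y'$ is right, $B\cap[y,y']$ contains consecutive points $c<c'$ with $c$ left and $c'$ right.

The interval $I=[a'-c'-1,\ a-c+1]$ is nonempty, because $a'-a\le c'-c+2$. We claim that
$$a'-x^-\le c'-y^-+2,\qquad y^+-c'\le x^+-a'+2 .$$
The first inequality follows from $a'-x^-\le c'-y+2$. The second is immediate if $y^+$ is right. If $y^+$ is left, then $y^+-y\le a-x^-+2$ and $c'-y\ge a'-x^--2$, so $y^+-c'\le4-(a'-a)<2$.

The claim says that $\min I\le\max I^\pm$. Negating both sets gives $\max I\ge\min I^\pm$. So the three intervals have a common point $s$. For this $s$,
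$$B+s\subseteq[x^--1,a+1]\cup[a'-1,x^++1]=A+[-1,1],$$
$$A\subseteq[y^-+s-1,\ y^++s+1]=B+s+[-1,1].$$

For the last assertion, exchange the sets so that any gap is in $A$. If there is one, then $y\neq y'$, and we negate $B$ if $y>y'$. ∎

If $X$ is aligned with $Y$ or with $-Y$, Proposition 4 holds with $K=\emptyset$. **From now on assume it is aligned with neither**, and fix an optimal correspondence $R$.

### 2.2 Localizing the obstruction

**Lemma 6.** The $u$-values of $R$, or its $v$-values, lie in an interval of length $4$.

*Proof.* Suppose not. Let $E,W\in R$ maximize and minimize $u$, and let $N,S\in R$ maximize and minimize $v$.

Each of $E,W$ is $v$-far from one of $N,S$, and hence $u$-close to it. No pair is $u$-close to both $E$ and $W$. After possibly exchanging $X$ and $Y$, we may therefore assume that $E$ is $u$-close to $N$ and $W$ is $u$-close to $S$. Then $N$ is $v$-close to $W$ and $S$ is $v$-close to $E$. So
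$$(x_E-x_W)+(y_N-y_S)=\tfrac12\bigl[(u_E-u_N)+(u_S-u_W)+(v_E-v_S)+(v_N-v_W)\bigr]\le4. \tag{2}$$
Both terms on the left are positive.

Every $p\in R$ is $u$-far from $E$ or $W$, and these two are $v$-close. Thus $v_p$ is within $4$ of both $v_E$ and $v_W$, which gives $x_W-2\le x_p\le x_E+2$. Likewise $y_S-2\le y_p\le y_N+2$.

All gaps therefore lie in $[x_W,x_E]$ or $[y_S,y_N]$. By (2) there is at most one, contradicting Lemma 5. ∎

Negating $Y$ exchanges $u$ and $v$. After possibly doing so, and translating, we may assume that $u$ has maximum $\rho$ and minimum $-\rho$ on $R$, with $1<\rho\le2$. Let $E$ and $W$ attain these values, and put $\mu=2-\rho\ge0$. Note that $\rho-\mu\le2$.

Call a pair *high* if $u>\mu$, *low* if $u<-\mu$, and *neutral* otherwise. We use the following facts repeatedly.

* A neutral pair is $u$-close to every pair with $|u|\le\rho$.
* High pairs of $R$ are $u$-far from $W$, and low pairs of $R$ are $u$-far from $E$.
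* Consequently, the $v$-values of two high pairs of $R$, or of two low pairs of $R$, differ by at most $4$.

**Lemma 7.** After possibly exchanging $X$ and $Y$, both of the following hold.

* (H) Some high pair of $R$ has first coordinate $\xi'$ such that $Y$ misses $[\xi'-\mu,\xi'+\rho]$ and all non-neutral pairs of $R$ have $y<\xi'-\mu$.
* (L) Some low pair of $R$ has first coordinate $\xi$ such that $Y$ misses $[\xi-\rho,\xi+\mu]$ and all non-neutral pairs of $R$ have $y>\xi+\mu$.

*Proof.* The interval $[-\rho,\mu]$ has length $2$. So some point $z$ is covered by no pair of $X\times Y$ with $u$ in this interval. Its pairs in $R$ are high.

Suppose $z\in X$. Then $Y$ misses $[z-\mu,z+\rho]$. By (1), $z>x_W$, so $y_W=x_W+\rho<z+\rho$. Hence $y_W<z-\mu$, that is, $z>x_W+2$. High pairs have $y<y_W<z-\mu$. A low pair with $y\ge z-\mu$ would have $y>z+\rho$ and $x>z$. This gives $v>2z+\rho>v_W+4$, which is impossible. So (H) holds.

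If $z\in Y$, the symmetry $(x,y)\mapsto(-y,-x)$ gives the analogous statement (H′). It provides a high pair $p$ such that all non-neutral pairs have $x>y_p+\mu$.

Negating both sets shows that (L) or its analogue (L′) holds. Statement (L′) provides a low pair $q$ such that all non-neutral pairs have $x<y_q-\mu$.

Together, (H) and (L′) would give $y_q<\xi'-\mu$ and $\xi'<y_q-\mu$, a contradiction. Likewise (H′) excludes (L). So either (H) and (L) hold, or (H′) and (L′) hold. Exchanging the sets turns the second case into the first. ∎

Put $B=Y\cap(\xi+\mu,\xi'-\mu)$. Let $R_0$ consist of the pairs of $R$ with $y\in B$, and let $A$ be its projection to $X$. All pairs of $R\setminus R_0$ are neutral. Also $X\cap[\xi,\xi']\subseteq A$, because $Y$ misses the two intervals in Lemma 7.

Let $x^-=\min A$ and $x^+=\max A$, and choose pairs $H=(x^+,b)$ and $L=(x^-,b')$ in $R_0$. Every $y\in B$ satisfies
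$$x^-+\mu<y<x^+-\mu,\qquad\text{and hence}\qquad b'-2<y<b+2. \tag{3}$$
In particular, $H$ is high and $L$ is low.

The sets $A$ and $B$ are **not aligned**. Indeed, by (3), an interval of $u$-values aligning them would contain $[-\mu,\mu]$, and so would align $X$ and $Y$.

**Lemma 8.** The set $A$ has exactly one gap, and $b<b'$.

*Proof.* Since $v_H\le v_E+4$ and $v_L\ge v_W-4$, we have $x^+\le x_E+2$ and $x^-\ge x_W-2$. So all gaps of $A$ lie in $[x_W,x_E]$, which has length at most $\rho+1\le3$. By (3), $B$ can have a gap only if $b'<b$, and then only inside $[b',b]$.

The identity in (2), with $H,L$ in place of $N,S$, gives $(x_E-x_W)+(b-b')\le4$. So $A$ and $B$ have at most one gap in total. By Lemma 5 they have exactly one.

Suppose it is a gap $(g,g')$ of $B$. By (1),
$$y_E<b'\le g<g'\le b<y_W,\qquad x_W<x_E.$$
So there are consecutive points $z<z'$ of $A$ and pairs $(z,y),(z',y')\in R_0$ with $y\ge g'$ and $y'\le g$. These pairs are $u$-far, so the first is low and the second is high.

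Comparing their $v$-values with those of $L$ and $H$, and using $y>b'+2$ and $y'<b-2$, gives
$$z<x^-+2,\qquad z'>x^+-2.$$
Also $g'-g\le z'-z+2$. Finally, $H$ and $L$ are $u$-close by (1), and $v_H-v_L\le6$ by comparison with $W$ and $E$. Thus $x^+-x^-\le4<g'-g+2$.

These four inequalities show that there is a number $t$ with
$$\max(x^+-g',\ z-g)-2\ \le\ t\ \le\ \min(x^--g,\ z'-g').$$
In $A\times B$, take $(x,g)$ for $x\le z$, $(x,g')$ for $x\ge z'$, $(x^-,y)$ for $y\le g$, and $(x^+,y)$ for $y\ge g'$. By the choice of $t$ and by (3), all these pairs have $u\in[t,t+2]$. So $A$ and $B$ are aligned, a contradiction.

The gap therefore belongs to $A$. Then $b\ne b'$, and Lemma 5 excludes $b'<b$. ∎

Let $(a,a')$ be the gap of $A$. The pairs $H,L$ are now $u$-far, hence $v$-close. So $x^+-x^-\le\rho+1\le3$, and
$$a-x^-<1,\qquad x^+-a'<1. \tag{4}$$
We have $\xi'>y_W+\mu=x_W+2>a$, so $\xi'\ge a'$. Symmetrically, $\xi\le a$. Thus $a,a'$ are consecutive in $X$, and by (4) they enclose $(x^-+x^+)/2$.

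### 2.3 Proof of Proposition 4

Call a pair *left* if $x\le a$ and *right* if $x\ge a'$. Call a point of $B$ left or right according to its pairs in $R_0$. Thus $b$ is right and $b'$ is left.

* Choose consecutive $c<c'$ in $B\cap[b,b']$ with $c$ right and $c'$ left.
* Let $e\in B$ be least such that all of $B\cap[e,b]$ is right. Choose $(w,e)\in R_0$.
* Let $e'\in B$ be greatest such that all of $B\cap[b',e']$ is left. Choose $(w',e')\in R_0$.

These choices define a core $K=K_r\cup K_l$.

If $B$ has no point below $e$, put $O_l=\emptyset$. Otherwise the predecessor $d$ of $e$ is left, and we choose $(x_d,d)\in R_0$. Let $O_l$ consist of the left pairs of $R_0$ with $y<e$, together with the pairs $(x_d,y)$ for all right points $y<e$. These added pairs are low, because such a $y$ has a partner in $R_0$ exceeding $x_d+2$. Define $O_r$ symmetrically above $e'$.

The relation $R_1=O_l\cup K_r\cup K_l\cup O_r$ covers $A$ and $B$. Its four parts occupy the successive *blocks*
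$$y<e,\qquad e\le y\le c,\qquad c'\le y\le e',\qquad y>e'.$$
The definitions give the following domination properties.

* **(D1)** Each right pair of $R_1$ has $u$-value at most that of some right pair of $R_0$ in the same block. For $K_r$, use $H$ or $(w,e)$. Symmetrically, each left pair has $u$-value at least that of some left pair of $R_0$ in its block.
* **(D2)** Each pair of $K_r$ has $v$-value at most that of $H$ or of a pair of $R_0$ with $y=c$. Each pair of $K_l$ has $v$-value at least that of $L$ or of a pair of $R_0$ with $y=c'$.

*Range of $u$.* By (3) and (4), right pairs of $R_1$ have $u>-1$ and left pairs have $u<1$. Together with (D1), this gives $|u|\le\rho$ on $R_1$. So neutral pairs are $u$-close to all of $R_1$.

*No two pairs of $R_1$ satisfy $x_p-x_q>|y_p-y_q|+2$.* By (4), $p$ would be right and $q$ left.

If $y_p>y_q$, the inequality reads $u_p-u_q>2$. By (D1), the same holds for a right pair of $R_0$ lying above a left pair of $R_0$. This contradicts (1).

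If $y_p<y_q$, then $p\in K_r$ and $q\in K_l$, and the inequality reads $v_p-v_q>2$. By (D2), the same holds for a right pair of $R_0$ lying below a left pair of $R_0$. Those two pairs have distortion more than $2$, a contradiction.

*No two pairs of $R_1$ satisfy $y_q-y_p>|x_p-x_q|+2$.* Otherwise $u_p-u_q>2$, so $p$ is high and $q$ is low. By (3), $y_p<b$ and $y_q>b'$.

A high pair of $R_1$ below $b$ either lies in $R_0$ or equals $(w,y)$ with $y\ge e$. So $R_0$ contains a pair $(x_p,y)$ with $y\le y_p$. Symmetrically, it contains $(x_q,y')$ with $y'\ge y_q$. These two pairs have distortion more than $2$, a contradiction.

Hence $R_1\cup(R\setminus R_0)$ is an optimal correspondence. It remains to show that all pairs of $O=O_l\cup O_r\cup(R\setminus R_0)$ are mutually $u$-close.

Neutral pairs were handled above. A pair of $O_l$ and a pair of $O_r$ are $u$-close by (1). On $O_l$ we have $x^--b<u<a-x^--\mu$. From $x^+-x^-\le b'-b+2$ and $b'\le x^-+\rho$, this interval has length at most
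$$\rho-\mu+2-(x^+-a)<2.$$
The case of $O_r$ is symmetric. ∎

## 3. The algorithm: proof of Theorem 1

We process all eight ordered inputs $(\pm X,\pm Y)$ and $(\pm Y,\pm X)$.

For a core $K$ put $\kappa_K(p)=\max_{q\in K}\operatorname{dis}\{p,q\}$. For $K=\emptyset$ put $\kappa_K=0$ and $\operatorname{dis}K=0$. Define
$$R_K(s,\delta)=K\cup\{p\in X\times Y:\ 2|u_p-s|\le\delta,\ \kappa_K(p)\le\delta\}.$$
Call $(s,\delta)$ *feasible for $K$* if $\operatorname{dis}K\le\delta$ and $R_K(s,\delta)$ is a correspondence.

In that case $R_K(s,\delta)$ has distortion at most $\delta$. Conversely, Proposition 4 provides a core with a feasible point at height $\delta=2d_{GH}$. So $2d_{GH}$ is the least height of a feasible point.

Fix the template $K$ and cut the $(s,\delta)$-plane by the $O(n^2)$ lines
$$\delta=\pm2(u_p-s),\qquad \delta=\kappa_K(p),\qquad\delta=\operatorname{dis}K .$$
The relation $R_K$ and feasibility are constant on every vertex, edge and face of this arrangement. Feasibility is also preserved when $\delta$ increases.

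To test a given height $\delta$, walk along that horizontal line and keep, for each point, the number of pairs covering it. The events are $s=u_p\pm\delta/2$, with insertions processed before deletions at ties. With the $u_p$ sorted in advance, the test takes $O(n^2)$ operations.

Computing $\kappa_K$ and $\operatorname{dis}K$ also takes $O(n^2)$ operations. A core consists of six segments, and we tabulate the corresponding maxima for all $O(n^3)$ segments in advance, at cost $O(n^6)$.

Finally, $2d_{GH}$ is one of the $O(n^4)$ numbers $\operatorname{dis}\{p,q\}$. Sort them and start at the largest, which is the distortion of $X\times Y$. For each core in turn, move to the next smaller number for as long as the test succeeds there. This takes $O(n^9)$ tests and ends at $2d_{GH}$. The last successful test, or $X\times Y$ if there is none, gives an optimal correspondence.

Every number used is a linear combination of boundedly many inputs with bounded dyadic coefficients, so the bit complexity is polynomial. ∎

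## 4. The plane

Both hardness proofs use two distant anchors to control two coordinates.

**Lemma 9.** Let $X_0,Y_0\subset\mathbb R^d$, $d\ge2$, be nonempty finite subsets of the ball of radius $\Delta\ge1$ about $0$. Put $\Lambda=100\Delta^2$. Form $X,Y$ by adding the *anchors* $\Lambda\mathbf e_1$ and $2\Lambda\mathbf e_2$ to both sets. Then a correspondence of distortion at most $D\le\Delta$ pairs each anchor only with itself. Its other pairs $(x,y)$ satisfy $|x_i-y_i|\le D+1$ for $i=1,2$.

*Proof.* Consider the set of distances from a point to all points of its space. For a non-anchor, the first anchor and the second anchor, this set is within Hausdorff distance $2\Delta$ of, respectively,
$$\{0,\Lambda,2\Lambda\},\qquad\{0,\Lambda,\sqrt5\Lambda\},\qquad\{0,2\Lambda,\sqrt5\Lambda\}.$$
These sets are at least $(\sqrt5-2)\Lambda>D+4\Delta$ apart. Paired points have distance sets within $D$ of each other, which proves the first claim.

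For an anchor $\lambda\mathbf e_i$ and $|x|\le\Delta$,
$$0\le|x-\lambda\mathbf e_i|-(\lambda-x_i)\le\frac{\Delta^2}{2(\lambda-\Delta)}\le1 .$$
This proves the second claim. ∎

**Proof of Theorem 2.** Take a 3-SAT formula with variables $1,\dots,N$ and three distinct variables in each clause. Use the unit vectors
$$f_0=(1,0),\quad f_1=(0,1),\quad f_2=(\tfrac35,\tfrac45),\quad f_3=(-\tfrac35,\tfrac45).$$
We create *sites*, each with a set of *options*.

* Clause $j$ has the site $C_j=(50Nj,0)$, with options $f_1,f_2,f_3$.
* If the $k$-th literal of clause $j$ uses variable $i$, it has a site where the line $C_j+\mathbb Rf_k$ reaches height $20i$. One option is $-f_k$. The other is $f_0$ for a positive literal and $-f_0$ for a negative literal.

Distinct sites are at least $20$ apart. Let $Y_0$ consist of all points $p+f$, where $p$ is a site and $f$ is one of its options. Let $X_0$ consist of $Y_0$ and the sites. Add anchors, using an integer $\Delta$.

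A selection of one option $g_p$ at each site has a *clash* if $g_p=-g_q$ and $p-q$ is parallel to $g_p$ for some sites $p,q$. There are exactly two kinds of clash:

* a clause and one of its literal sites point at each other;
* two opposite literals of one variable both select their horizontal options.

In a clash-free selection, the literals that the clauses point to select their horizontal options, so they can all be made true. Conversely, given a satisfying assignment, let each clause point to a true literal, and let exactly the true literals select their horizontal options. So a clash-free selection exists if and only if the formula is satisfiable.

Given a clash-free selection, take all pairs $(y,y)$ with $y\in Y$, and all pairs $(p,p+g_p)$. A distance involving an unmoved point changes by at most $1$. The distance between sites $p,q$ changes by at most $|g_p-g_q|\le2$, and it changes by exactly $2$ only at a clash. Thus $d_{GH}<1$.

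Conversely, suppose a correspondence has distortion less than $2$. By Lemma 9, a partner of a site $p$ has the form $p+g_p$ for an option $g_p$ of $p$. A clash would change a distance by exactly $2$, so this selection is clash-free.

Hence $d_{GH}<1$ if and only if the formula is satisfiable. Scaling by $5$ makes all coordinates integers. ∎

## 5. Dimension four

An instance of *syndrome decoding with gap $\gamma$* consists of $P\in\{0,1\}^{m\times q}$ with $m\le q$, a vector $s\in\{0,1\}^m$, and an integer $1\le t\le q$. In a YES instance, $Px=s$ has a solution over $\mathbb F_2$ of weight at most $t$. In a NO instance, it has no solution of weight at most $\gamma t$. This is the binary nearest codeword problem in parity-check form. We use two known results.

* It is NP-hard for every constant $\gamma$ (Arora, Babai, Stern and Sweedyk [4]).
* It is NP-hard for $\gamma=q^{1/200}$ (OpenAI [13]; Song [16] improves this to $q^{1-\varepsilon}$).

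Put $k=\lfloor\sqrt\gamma/2\rfloor$. We may assume $k\ge5$. All constructions below have size polynomial in $q$ and $k$.

### 5.1 From decoding to integer equations

This step uses the norm-embedding idea of Regev and Rosen [14] and the fourth moment method [5].

**Lemma 10.** One can construct homogeneous linear equations in unknowns $w_0,w_1,\dots$, with polynomially bounded integer coefficients, such that:

* in the YES case there is a solution with $w_0=1$ and all $w_j\in\{-1,0,1\}$;
* in the NO case there is no integer solution with $w_0=1$ and all $|w_j|\le k/4$.

*Proof.* Construct $\sigma_1,\dots,\sigma_M\in\{\pm1\}^q$, with $M=q^{O(1)}$, such that the coordinates of a random $\sigma_i$ are uniform and 4-wise independent [3]. For a unit vector $z$, the variable $\langle\sigma_i,z\rangle$ has second moment $1$ and fourth moment at most $3$. By Hölder's inequality, its mean absolute value lies in $[1/\sqrt3,1]$.

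This mean is the support function of
$$Z=\Bigl\{M^{-1}\textstyle\sum_i\lambda_i\sigma_i:\ |\lambda_i|\le1\Bigr\}.$$
So $Z$ contains the ball of radius $1/2$ and lies in the unit ball.

Put $r=\lceil\sqrt t\,\rceil$ and consider the equations
$$Px-2y=w_0s,\qquad qMx=\textstyle\sum_i\lambda_i\sigma_i+\nu .$$
Write each $y_i$ as a sum of $q$ unknowns, each $\lambda_i$ as a sum of $2qr$ unknowns, and each $\nu_j$ as a sum of $M$ unknowns. These, the coordinates of $x$, and $w_0$ are the unknowns of the system.

In the YES case, take a binary solution $x$ with $|x|\le r$. Then $qx\in2qrZ$, which gives real coefficients with $|\lambda_i|\le2qr$. Rounding them toward zero leaves an integer remainder with $|\nu_j|\le M$. Also $|y_i|\le q$. So all unknowns can be taken in $\{-1,0,1\}$.

Conversely, an integer solution with $w_0=1$ and all unknowns bounded by $g=k/4$ satisfies $q|x|\le2qrg+g\sqrt q$. Hence $|x|\le6g\sqrt t$. Then $x\bmod2$ solves $Px=s$ and has weight at most $36g^2t\le\gamma t$. ∎

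### 5.2 From equations to labels on a cycle

Let $G$ be a graph in which some vertices $i$ are *pinned* to values $\pi(i)\in\mathbb Z_k$. A *labelling* is a map $\theta:V(G)\to\mathbb Z_k$ extending $\pi$. Its *stretch* is the maximum over edges $ij$ of the cyclic distance $\|\theta(i)-\theta(j)\|$.

The next construction is a discrete presentation complex. Winding numbers are used for related problems in [8, 10].

**Lemma 11.** One can construct a pinned graph that has a labelling of stretch at most $1$ in the YES case, and no labelling of stretch less than $k/4$ in the NO case.

*Proof.* For each unknown $w_j$ take an oriented $k$-cycle. All these cycles share one base vertex $*$. Pin the cycle of $w_0$ to $0,1,\dots,k-1$, starting at $*$.

For each nontrivial equation $\sum a_jw_j=0$, let $p_0,\dots,p_\ell$ be the closed walk from $*$ that traverses cycle $j$ exactly $a_j$ times, backwards if $a_j<0$. Attach a square grid on $\{0,\dots,\ell\}^2$. Identify $(i,0)$ with $p_i$, and identify the other three sides with $*$. Discard loops and repeated edges.

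Given a solution in $\{-1,0,1\}$, label the $i$-th vertex of cycle $j$ by $iw_j$. Along the walk of an equation, these labels lift to integers $\varphi_i$ with steps of size at most $1$ and $\varphi_0=\varphi_\ell=0$. Label the grid vertex $(i,j)$ by the point of $[-(\ell-j),\ell-j]$ nearest to $\varphi_i$, reduced modulo $k$. This labelling has stretch at most $1$.

Conversely, suppose the stretch is less than $k/4$. Lift the label difference on each oriented edge to an integer in $(-k/4,k/4)$. Around a grid square, the lifts sum to a multiple of $k$ of absolute value less than $k$, hence to $0$.

Let $kw_j$ be the sum of the lifts around cycle $j$. Then $w_j$ is an integer, $|w_j|<k/4$, and $w_0=1$. Summing over the squares of each grid gives its equation. By Lemma 10, this is impossible in the NO case. ∎

### 5.3 From labels to points

Thin Euclidean sets admit near-isometries that are far from all isometries [2], and distant parts can be reflected almost independently [11]. We use rotations in the same way.

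Let $G$ have vertices $1,\dots,N$ and edges numbered $1,\dots,N'$. Identify $\mathbb R^4$ with $\mathbb R^2\times\mathbb C$, and put
$$\omega=e^{2\pi\sqrt{-1}/k},\qquad h=k^3,\qquad H=k^6,\qquad S=Hh,\qquad T=H^2.$$

A *station* is a point $z\in\mathbb R^2$ with an owner in $V(G)$ and a radius $r_z$. It is *large* if $r_z=H$ and *small* if $r_z=h$.

* Vertex $i$ owns large stations at $(2aS,iT)$ for $a=0,\dots,N'$.
* Edge number $e$, joining $i<j$, has stations on the vertical line with abscissa $(2e-1)S$. There are large stations at heights $iT$ and $jT$, owned by $i$ and $j$ respectively. There are small stations, owned by $i$, at heights $iT+k,\ iT+2k,\ \dots,\ jT-S/k$.

The stations are distinct, and their coordinates are multiples of $k$.

Over each station $z$, both $X_0$ and $Y_0$ contain the $k$ points $(z,r_z\omega^a)$, with one exception. If $i$ is pinned and $z=(0,iT)$, then $X_0$ contains only $(z,H)$ and $Y_0$ contains only $(z,H\omega^{\pi(i)})$. Add anchors, using an integer $\Delta$, to obtain $X$ and $Y$.

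**Lemma 12.** A labelling of stretch at most $1$ gives a bijection $X\to Y$ of distortion less than $7$.

*Proof.* Fix the anchors. Send $(z,\zeta)$ to $(z,\omega^{\theta(i)}\zeta)$, where $i$ owns $z$. This preserves distances to anchors, and distances between points with the same owner.

Take points over stations $z,z'$ with different owners $i,j$, and put $\eta=|\omega^{\theta(i)}-\omega^{\theta(j)}|\le2$. Their squared distance changes by at most $2r_zr_{z'}\eta$. Both distances are at least $|z-z'|$, so the distance changes by at most
$$r_zr_{z'}\eta/|z-z'|.$$
This is at most $2$ in each of the following cases:

* both stations are large, since then $|z-z'|\ge T=H^2$;
* both are small, since then $|z-z'|\ge2S\ge h^2$;
* one is large, one is small, and their abscissas differ, since then $|z-z'|\ge S=Hh$.

The remaining case is a small station of an edge $ij$ and the upper large station of that edge. Here $|z-z'|\ge S/k$ and $\eta\le2\pi/k$, so the change is at most $2\pi$. ∎

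**Lemma 13.** A correspondence of distortion at most $D=k/100$ gives a labelling of stretch less than $k/4$.

*Proof.* By Lemma 9, paired non-anchors lie over the same station. For each station $z$, choose a partner $(z,r_z\omega^{\theta_z})$ of $(z,r_z)$.

For distinct stations $z,z'$, let $d\ge k$ be the distance between $(z,r_z)$ and $(z',r_{z'})$. The squared distance between their partners exceeds $d^2$ by
$$r_zr_{z'}|\omega^{\theta_z}-\omega^{\theta_{z'}}|^2\ \ge\ 16\,r_zr_{z'}\|\theta_z-\theta_{z'}\|^2/k^2 .$$
This excess is at most $2dD+D^2\le3dD$. Therefore
$$\|\theta_z-\theta_{z'}\|^2\le\frac{d\,k^3}{500\,r_zr_{z'}}. \tag{5}$$

The right side of (5) is less than $1$ for:

* consecutive large stations at one height, where $d\le2S$;
* consecutive small stations of an edge, where $d=k$;
* the lower large station and the first small station of an edge, where $d\le2H$.

So all stations with owner $i$ have the same label $\theta(i)$. The exceptional stations force $\theta(i)=\pi(i)$ for pinned $i$.

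For the last small station and the upper large station of an edge $ij$, we have $d\le2S/k$. Then (5) gives $\|\theta(i)-\theta(j)\|^2\le k^2/250<k^2/16$. ∎

**Proof of Theorem 3.** Replace each point of $X$ and $Y$ by an integer point within distance $1$. This takes polynomial time. By the triangle inequality for $d_{GH}$ [7], it changes $d_{GH}$ by at most $2$. Lemmas 11–13 now give
$$\text{YES:}\quad d_{GH}\le6,\qquad\qquad\text{NO:}\quad d_{GH}>k/200-2 .$$

Taking $\gamma$ to be a sufficiently large constant proves (a). Taking $\gamma=q^{1/200}$ gives a ratio $\Omega(q^{1/400})$ on $n=q^{O(1)}$ points, which proves (b). ∎

## 6. What remains open

Theorems 1 and 2 settle whether exact computation is polynomial or NP-hard in every fixed dimension. Constant-factor approximation is possible for $d\le2$ [11] and NP-hard for $d\ge4$, so only $d=3$ remains. I have not tried to optimize the exponent in Theorem 1. Its normal form uses many-to-one pairs, so it does not settle the variant restricted to bijections.
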